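\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib,hyperref,cleveref}
\setcitestyle{authoryear,open={(},close={)}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\und}{\underline}
\newcommand{\vst}{\vspace{3mm}}
\DeclareMathOperator{\vol}{vol}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Busywork and Automation with Any Number of Tasks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A firm divides tasks between machines and workers who privately know which tasks they dislike. With two tasks, \citet{vs2025} shows that automation lowers the marginal cost of both tasks, and the surplus generated by workers, when preferences are not too heterogeneous. I show that this regime disappears with three or more tasks. If workers can insist on a status-quo assignment, then for every type distribution with a bounded density, however concentrated, automating one task can raise the marginal cost of another and the surplus of every group of workers. For two tasks I characterize the regimes under arbitrary reservation values and answer a question left open in that paper. Under high heterogeneity, the reversals in prices and surplus can always arise from profit maximization. The reversal in output cannot always do so.
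\end{abstract}

When a machine takes over one task, does human work on the remaining tasks become more or less valuable? This is a central question in task-based accounts of technological change \citep{acemoglu2018}. \citet{vs2025}, henceforth VS, shows that the answer depends on what the firm knows about its workers. A firm that must respect limits on subjective workloads, and cannot observe preferences over tasks, may assign a task only because doing so helps it to screen. I call such assignments \textit{busywork}. Automating a task that serves as busywork removes a screening instrument, and so makes the other tasks more costly.

The main theorem on automation in VS (Theorem 2) concerns two tasks. If preference heterogeneity is low, automation lowers the shadow price of both tasks, lowers the surplus generated by each group of workers, and gives no group more of both tasks. If heterogeneity is high, there is an increase in automation that reverses all three conclusions. The converse assumes that all groups have the same feasible set, with a strictly convex frontier. It also uses allocations at which a shadow price is negative, which a profit-maximizing firm would avoid. VS asks whether the reversals can always be obtained at optimal allocations, and leaves aside the case of more than two tasks, where screening is multi-dimensional.

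The main message of this paper is that the low-heterogeneity regime is special to two tasks. Suppose that there are at least three, and that workers may insist on a job from some status-quo menu. I show that the firm then has a use for busywork under \textit{every} type distribution with a bounded density (\Cref{thm:many}). No condition is placed on the size or shape of the support, or on the menu. Whenever there is a use for busywork, automating one task can raise the price of another and the surplus of every group. Moreover, a rise in the price and in one group's surplus can be produced by the response of a profit-maximizing firm to a cheaper machine (\Cref{thm:auto}). These conclusions need neither symmetry nor strict convexity.

The intuition comes from exclusion in monopoly pricing. The firm can scale every job up by a factor $1+\delta$ and let those who object return to the status quo. The gain is of order $\delta$. The loss is proportional to the mass of objectors, so it offsets the gain only if the workload constraint binds on a large set of types, such as a facet of the type space. With two tasks, an endpoint of the type interval is a facet, and this is why a low-heterogeneity regime exists. With three tasks there may still be facets. But as the firm's priorities shift from one task to another, the binding set must at some point become too small.

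For two tasks I extend the low-heterogeneity condition to arbitrary reservation values, so that it is both necessary and sufficient (\Cref{prop:two}). I then answer the open question. The reversals in prices and surplus can always be obtained at optimal allocations, even if groups are asymmetric (\Cref{thm:optimal}). In the symmetric setting of VS, the reversal in output can be obtained for all productivity profiles if and only if the frontier is rounded, in a sense defined below (\Cref{thm:output}). An explicit example shows that it can fail.

The results have limits. They are existence statements in which, as in VS, the demand side is chosen to fit. The status-quo hypothesis in \Cref{thm:many} cannot be dropped (\Cref{prop:cap}), and I do not characterize busywork for general reservation values when there are three or more tasks. In that case I also do not determine whether all groups can always gain at the same \textit{optimal} change.

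\vst
\noindent\textit{Related literature}
\vst

The model, and the link between automation and the shape of the feasible set, are due to VS. The division into inner and outer programs comes from \citet{baron2025}. \citet{vs2026} allows many tasks and a status quo, but studies the value of choice and obvious strategy-proofness rather than automation. \citet{tokarski2026} studies welfare-maximizing allocation of many goods without transfers.

The scaling argument adapts the exclusion argument of \citet{armstrong1996}, who assumes a strictly convex type space. \citet{figalli2011} extend it to type spaces without facets, and \citet{barelli2012} show that exclusion is generic. The additional step here is a continuity argument over the firm's objectives, which dispenses with conditions of this kind. Busywork is a costly screening instrument, as in \citet{lachapelle2010}, \citet{yang2021} and \citet{tokarski2025}. The averaging step in the proof of \Cref{prop:cap} uses a familiar idea from that literature, that such an instrument is useless when its cost is independent of the other private information.

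\Cref{sec:model} sets out the model. \Cref{sec:solution} determines when the firm needs busywork, and \Cref{sec:automation} draws the consequences for automation. \Cref{sec:conclusion} concludes. Proofs are in \Cref{sec:proofs}.

\section{Model}\label{sec:model}

The model is that of VS with $K\ge 2$ tasks. I write $x\ll y$ if $x^k<y^k$ for every $k$, and $e_k$ for the $k$th unit vector. When $K=2$ the tasks are called $A$ and $B$.

\vst
\noindent\textbf{Setup:} A firm that completes the tasks $\mu\in\R^K_+$ produces $Y(\mu)$ and sells at the price $P(Y(\mu))$. The function $Y$ is continuous, concave and strictly increasing.

\vst
\noindent\textbf{Production:} There are $J\ge1$ groups of workers, each of unit mass. A unit of task $k$ performed by group $j$ costs the firm $\pi_j^k>0$. Each worker has a private type $\theta\gg0$. A job $x\in\R^K_+$ imposes the workload $\theta\cdot x$, which may not exceed the reservation value $r_j(\theta)$. Only the ratios of the $\theta^k$ affect choices, so I normalize types to lie in the unit simplex and rescale $r_j$ accordingly (cf.\ VS, Lemma 1).

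\begin{assumption}
The type distribution of group $j$ has a density on the simplex, and its support $\Theta_j$ is a compact subset of the relative interior. The function $r_j$ is bounded, and $\inf r_j>0$.\footnote{A group with $\inf r_j=0$ cannot be assigned any work and may be ignored.}
\end{assumption}

Assigning the tasks $q\in\R^K_+$ to the machine costs $\pi_0\cdot q+\gamma(c\cdot q)$, where $\pi_0,c\gg0$ and $\gamma$ is convex and strictly increasing.

\vst
\noindent\textbf{The firm's program:} An incentive-compatible mechanism for a group amounts to a non-empty compact menu $X\subset\R^K_+$. It gives type $\theta$ the workload $u_X(\theta)=\min_{x\in X}\theta\cdot x$, and it is \textit{feasible} if $u_X\le r_j$ on $\Theta_j$. Since $u_X$ is concave, almost every type has a unique best job $x(\theta)$. The group's output is $n(X)=\E_j[x(\theta)]$. Let $\F_j$ be the set of outputs of feasible menus. The labor cost is
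\begin{equation}\label{eq:outer}
L(\ell)=\min\Big\{\sum_j\pi_j\cdot n_j \ :\ n_j\in\F_j,\ \sum_j n_j=\ell\Big\},
\end{equation}
with $L=+\infty$ outside $\sum_j\F_j$. The firm chooses $\ell$ and $q$ to maximize
\[
P(Y(\ell+q))\,Y(\ell+q)-\pi_0\cdot q-\gamma(c\cdot q)-L(\ell).
\]

\section{Solving the firm's program}\label{sec:solution}

Jobs chosen from feasible menus lie in a fixed cube $[0,C]^K$, and jobs outside it can be deleted. The feasible menus in this cube form a compact set in the Hausdorff metric, which is closed under Minkowski averages. Both $u_X$ and $n(X)$ are affine and continuous in $X$, the latter by dominated convergence. So $\F_j$ is compact and convex.

If $n(X)$ vanishes in some coordinates, we may take all jobs in $X$ to vanish there too, since the types who choose such jobs are dense in $\Theta_j$. In particular, the largest multiple of $e_k$ in $\F_j$ is $\beta_j^ke_k$, where
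\[
\beta_j^k=\inf_{\theta\in\Theta_j} r_j(\theta)/\theta^k>0 .
\]
As $0\in\F_j$, this set contains all small non-negative vectors.

\subsection{Two-step approach}

The \textit{inner program} for weights $w\in\R^K$ is $S_j(w)=\max_{n\in\F_j}w\cdot n$. The \textit{outer program} is \eqref{eq:outer}. Its shadow prices at $\ell$ form the set
\[
\Lambda(\ell)=\partial L(\ell)=\operatorname*{arg\,max}_{\lambda}\Big\{\lambda\cdot\ell-\sum_jS_j(\lambda-\pi_j)\Big\}.
\]
Say that $\lambda$ \textit{supports} $n_j\in\F_j$ if $(\lambda-\pi_j)\cdot n_j=S_j(\lambda-\pi_j)$. I use the following standard facts (\citealp{rockafellar1970}, Theorems 23.4, 23.5, 24.4 and 24.7).
\begin{enumerate}[(F1)]
\item Let $n_j\in\F_j$ sum to $\ell$. Then $\lambda$ supports every $n_j$ if and only if $\lambda\in\Lambda(\ell)$ and $(n_j)$ solves \eqref{eq:outer}.
\item If $\lambda$ supports $n_j$ and $\lambda'$ supports $n_j'$, then $(\lambda'-\lambda)\cdot(n_j'-n_j)\ge0$.
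\item $\Lambda$ has a closed graph. It is non-empty on the interior of $\sum_j\F_j$, and bounded on compact subsets of that interior.
\end{enumerate}

\subsection{The inner program}

The set $\F_j$ is \textit{downward closed} if $0\le n'\le n\in\F_j$ implies $n'\in\F_j$. Otherwise, say that group $j$ \textit{needs busywork}. I drop the index $j$ for the rest of this section.

\subsubsection{Two tasks}

As in VS, identify a type with the ratio $\theta=\theta^A/\theta^B$ and measure workloads in units of $\theta^B$. Let $F$ be the cdf of this ratio and $[\und\theta,\bar\theta]$ the convex hull of its support. Let $R$ be the reservation value in these units. Workloads are continuous, so we may replace $R$ by its lower semicontinuous envelope. Define
\[
\theta_B=\max\big(\operatorname{arg\,min} R(\theta)\big),\qquad
\theta_A=\min\big(\operatorname{arg\,min} R(\theta)/\theta\big).
\]
These are the types that limit a job consisting only of $B$, and only of $A$.

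\begin{proposition}\label{prop:two}
Let $K=2$. Then $\F$ is downward closed if and only if
\begin{equation}\label{eq:low}
1-\frac{\theta_B}{y}\ \le\ F(y)\ \le\ \frac{y}{\theta_A}\qquad\text{for all }y\in[\und\theta,\bar\theta].
\end{equation}
\end{proposition}
\begin{proof}
See \Cref{proof:two}.
\end{proof}

Call \eqref{eq:low} \textit{low heterogeneity}. If $R$ is strictly increasing and $R(\theta)/\theta$ is strictly decreasing, then $(\theta_B,\theta_A)=(\und\theta,\bar\theta)$ and \eqref{eq:low} is the condition in VS.

\begin{remark}
Proposition 3 of VS asserts the equivalence with $(\und\theta,\bar\theta)$ in place of $(\theta_B,\theta_A)$, assuming only $R'(\und\theta)>0$ and $R(\bar\theta)>R(\und\theta)$. A further hypothesis is needed. If $R(\theta)=\theta$ on $[1,2]$, then $\theta_A=\theta_B=1$. Any $F$ with $F(y)\ge y-1$ and $F(3/2)>3/4$ satisfies \eqref{eq:low} but violates $F(y)\le y/\bar\theta$.
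\end{remark}

\subsubsection{Three or more tasks}

Say that a group \textit{has a status quo} if $r=u_M$ for some compact menu $M\subset\R^K_+\setminus\{0\}$. This is the leading example of the concave case in VS. It includes the right to demand a single default job.

\begin{theorem}\label{thm:many}
Let $K\ge3$. Every group with a status quo and a bounded density needs busywork. In fact there are weights $w\ge0$, positive on one or two tasks, for which every solution of the inner program assigns a positive amount of a task with zero weight.
\end{theorem}
\begin{proof}
See \Cref{proof:many}.
\end{proof}

The proof shows that the inner program cannot always be solved without busywork, and it does so without solving that program. Some restriction on the distribution is needed, since a group with a known type has a simplex as its feasible set. The restriction on $r$ is needed as well.

\begin{proposition}\label{prop:cap}
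Let $K=3$ and $0<\varepsilon<1$. Suppose that $(\theta^2/\theta^1,\theta^3/\theta^1)$ is uniform on $[1-\varepsilon,1+\varepsilon]^2$ and that $r(\theta)=\max_k\theta^k$. Then $\F$ is downward closed.
\end{proposition}
\begin{proof}
See \Cref{proof:cap}.
\end{proof}

\section{Automation}\label{sec:automation}

\subsection{Notation and terminology}

An \textit{increase in automation} is a move from $\ell$ to $\ell'\le\ell$, with $\ell'\ne\ell$ and $\Lambda(\ell)\neq\emptyset$, together with a new price vector $\lambda'\in\Lambda(\ell')$. It \textit{automates task $i$} if $\ell-\ell'$ is a multiple of $e_i$. The \textit{surplus} of group $j$ at prices $\lambda$ is $S_j(\lambda-\pi_j)$.

Shadow prices need not be unique, so I require a rise to hold against every initial price vector. The increase \textit{raises the price of task $k$} if $\lambda'^k>\lambda^k$ for all $\lambda\in\Lambda(\ell)$. It \textit{raises the surplus of group $j$} if $S_j(\lambda'-\pi_j)>S_j(\lambda-\pi_j)$ for all $\lambda\in\Lambda(\ell)$. With unique prices, these are strict versions of the notions in VS.

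The increase is \textit{optimal} if each of $\ell$ and $\ell'$ maximizes profit for some specification of $P$, $Y$ and the machine. It is \textit{machine-induced} if more is true: for some fixed $P$, $Y$, $c$ and $\gamma$, a fall in one coordinate of $\pi_0$ moves the unique optimal labor allocation from $\ell$ to $\ell'$, and $\lambda'$ is the resulting vector of marginal revenue products. The next lemma is a two-point version of Proposition 4 of VS.

\begin{lemma}\label{lem:induced}
An increase in automation is machine-induced if $\lambda'\gg0$ and there are $\lambda\in\Lambda(\ell)$ and a task $i$ with $\lambda\gg0$ and $\lambda^i>\lambda'^i$.
\end{lemma}
\begin{proof}
See \Cref{proof:induced}.
\end{proof}

\subsection{The labor-market effects of automation}

The following result places no restriction on the number of groups or on their performance.

\begin{theorem}\label{thm:auto}
Let $K\ge2$, and suppose that some group $j$ needs busywork. Then there are tasks $i\ne k$ with the following properties.
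\begin{enumerate}[i.]
\item Some increase in automation of task $i$ raises the price of task $k$ and the surplus of every group.
\item Some machine-induced increase in automation of task $i$ raises the price of task $k$ and the surplus of group $j$.
\end{enumerate}
Conversely, if $K=2$ and no group needs busywork, then no increase in automation raises the price of any task or the surplus of any group.
\end{theorem}
\begin{proof}
See \Cref{proof:auto}.
\end{proof}

The converse is the argument of VS, restated without uniqueness. Part \textit{ii} rests on a simple observation. At prices equal to $\pi_j$, which are positive, group $j$ can absorb any small change in the labor allocation. Automation can push this group to a point on its frontier where busywork is used, while prices remain near $\pi_j$.

Combining \Cref{thm:auto} with \Cref{prop:two} and \Cref{thm:many} gives the main conclusion.

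\begin{corollary}\label{cor:main}
If $K=2$, conclusions i and ii of \Cref{thm:auto} hold for some $j$ if and only if some group violates \eqref{eq:low}. If $K\ge3$, they hold for every group $j$ that has a status quo and a bounded density.
\end{corollary}

\begin{remark}
The corollary is false for general reservation values. Suppose that the only group is the one in \Cref{prop:cap}. Let $\ell'\le\ell$ be feasible and $\pi+w\in\Lambda(\ell')$, and let $w^+$ be the positive part of $w$. Since $\F$ is downward closed, $S(w^+)=S(w)=w\cdot\ell'\le w^+\cdot\ell$. Hence $\pi+w^+\in\Lambda(\ell)$, and neither a price nor the surplus rises.
\end{remark}

\subsection{Optimal labor allocations}

Now let $K=2$. After Proposition 5, VS asks whether, under high heterogeneity, there are always optimal changes at which a price rises, every group's surplus rises, and some group does strictly more of both tasks. As there, say that performance is \textit{distinct} if $\pi_j^k\ne\pi_l^k$ for all $k$ and all $j\ne l$. For prices and surplus the answer is yes.

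\begin{theorem}\label{thm:optimal}
Let $K=2$, let performance be distinct, and suppose that some group violates \eqref{eq:low}. Then some machine-induced increase in automation of one task raises the price of the other task and the surplus of every group that is employed after the change. At least one group is employed, and the remaining groups have zero surplus both before and after.
\end{theorem}
\begin{proof}
See \Cref{proof:optimal}.
\end{proof}

For output, take the setting of the converse in VS. All groups have the same feasible set $\F$, and its frontier is \textit{strictly convex}, so that $w\cdot n$ has a unique maximizer on $\F$ whenever $w\not\le0$. Let
\[
h(a)=\max\{b:(a,b)\in\F\},
\]
and let $a^*$ be the maximizer of this concave function. Call $\F$ \textit{rounded} if $a^*>0$ and the left derivative of $h$ at $a^*$ is zero, or if the same is true with the tasks interchanged. This means that any cost of busywork, however small, leads the firm to use less of it than it would if it were free.

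\begin{theorem}\label{thm:output}
Let $K=2$ and $J\ge2$, and let all groups have the same feasible set $\F$, with a strictly convex frontier.
\begin{enumerate}[i.]
\item If $\F$ is rounded, then for every distinct performance profile some machine-induced increase in automation of one task raises the price of the other, raises the surplus of every group, and strictly increases some group's output of both tasks.
\item If $\F$ is not rounded, then for a non-empty open set of performance profiles no optimal increase in automation strictly increases any group's output of both tasks.
\end{enumerate}
\end{theorem}
\begin{proof}
See \Cref{proof:output}.
\end{proof}

The second case is compatible with high heterogeneity.

\begin{proposition}\label{prop:example}
Let $\theta$ be uniform on $[1,5]$ in every group, with $R(\theta)=\min\{\theta,2\}$ and $\pi_j=(3^j,3^j)$. Then the frontier is strictly convex and every group needs busywork, but no optimal increase in automation strictly increases any group's output of both tasks.
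\end{proposition}
\begin{proof}
See \Cref{proof:example}.
\end{proof}

Here $R'(\und\theta)>0$, $R(\bar\theta)>R(\und\theta)$ and performance is distinct. So for $J\geq3$ the example meets the hypotheses of the converse in VS, including the sufficient condition given there for uniqueness.\footnote{Shadow prices are nevertheless not unique at every allocation in this example. The conclusion holds for every selection of prices and group allocations.} The answer to the open question is therefore negative for output.

\section{Conclusion}\label{sec:conclusion}

With two tasks, low preference heterogeneity guarantees that automation reduces the value of the work that remains. With three or more tasks and a status-quo outside option, no bound on heterogeneity provides this guarantee. The results are qualitative, and they do not say how much busywork is used when heterogeneity is small. Measuring this would show how well the two-task predictions serve as an approximation.

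\section*{Appendix}
\appendix

\section{Omitted proofs}\label{sec:proofs}

\subsection{Proof of \texorpdfstring{\Cref{prop:two}}{}}\label{proof:two}

\begin{proof}
I use the standard representation of a mechanism as a mixture of threshold rules (cf.\ VS, Appendix B.2). Let $u(\theta)=\min_{(a,b)\in X}(\theta a+b)$, with right derivative $u'$. Define a measure $\nu$ on $[\und\theta,\bar\theta]$ by $\nu((\theta,\bar\theta])=u'(\theta)$ for $\theta<\bar\theta$, and $\nu(\{\und\theta\})=u(\und\theta)/\und\theta-u'(\und\theta)\ge0$. Almost every type chooses the job $(u'(\theta),u(\theta)-\theta u'(\theta))$. Hence
\begin{equation}\label{eq:mix}
u(\theta)=\int\min\{\theta,y\}\,d\nu(y),\qquad n(X)=\int\big(F(y),\,y(1-F(y))\big)\,d\nu(y).
\end{equation}
Conversely, every finite measure $\nu$ arises from a menu, namely the corresponding mixture of the menus $\{(1,0),(0,y)\}$.

The set $\F$ is downward closed if and only if $S(e_A)=\beta^A$ and $S(e_B)=\beta^B$. Indeed, under these equalities $(a,b)\in\F$ implies that $\F$ contains $(a,0)$, $(0,b)$ and $0$, and hence the rectangle they span with $(a,b)$. The other direction is immediate.

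Note that $\beta^B=R(\theta_B)$. If $y(1-F(y))\le\theta_B$ for all $y$, then $y(1-F(y))\le\min\{\theta_B,y\}$. By \eqref{eq:mix}, $n^B\le u(\theta_B)\le\beta^B$ for every feasible menu.

Suppose instead that $y(1-F(y))>\theta_B+\eta$ for some $y$ and some $\eta>0$. For small $\varepsilon>0$, put $b=\beta^B-\varepsilon(\theta_B+\eta)$ and offer the menu $\{(\varepsilon,b),(0,b+\varepsilon y)\}$. The workload is $b+\varepsilon\min\{\theta,y\}$, which is at most $\beta^B$ for $\theta\le\theta_B+\eta$. On the types $\theta\ge\theta_B+\eta$, lower semicontinuity gives $\min R>\beta^B$. So the menu is feasible for small $\varepsilon$, and it yields $n^B=b+\varepsilon y(1-F(y))>\beta^B$.

Thus $S(e_B)=\beta^B$ is equivalent to the first inequality in \eqref{eq:low}. Interchanging the tasks replaces $\theta$ by $1/\theta$ and $R(\theta)$ by $R(\theta)/\theta$, which gives the second.
\end{proof}

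\subsection{Proof of \texorpdfstring{\Cref{thm:many}}{}}\label{proof:many}

The proof uses an elementary volume bound.

\begin{lemma}\label{lem:layer}
Let $\psi$ be continuous and concave on a compact convex set $B\subset\R^m$, where $m\ge1$, and suppose that $\max\psi\ge\kappa>0$. Then $\vol\{0\le\psi<\delta\}\le m\delta\vol(B)/\kappa$ for all $\delta>0$.
\end{lemma}
\begin{proof}
We may assume $\delta<\kappa$. Let $B'=\{\psi\ge0\}$ and let $p$ maximize $\psi$. By concavity, $\psi\ge\delta$ on $(\delta/\kappa)p+(1-\delta/\kappa)B'$. This subset of $B'$ has volume $(1-\delta/\kappa)^m\vol(B')\ge(1-m\delta/\kappa)\vol(B')$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:many}]
Suppose, for a contradiction, that the following holds.
\begin{quote}
(H) For every $w\ge0$ with one or two positive coordinates, some optimal menu uses only tasks with positive weight.
\end{quote}
A downward closed $\F$ would satisfy (H), so refuting (H) proves both claims.

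\vst\noindent\textit{Step 1: the workload constraint nearly binds for many types.} There is $\kappa_0>0$ such that, whenever $X$ is optimal for weights $w\ge0$ with $\sum_kw^k=1$,
\begin{equation}\label{eq:exclusion}
\Pr\big[r<(1+\delta)u_X\big]\ge\kappa_0\delta\qquad\text{for all }\delta\in(0,1].
\end{equation}
To see this, let $p$ denote the probability on the left. The menu $(1+\delta)X\cup M$ has workload $\min\{(1+\delta)u_X,r\}$, so it is feasible. Almost every type outside the event in \eqref{eq:exclusion} chooses $(1+\delta)x(\theta)$, and the other types contribute a non-negative amount to the objective. Since $w\cdot x(\theta)\le C$, we get $S(w)\ge(1+\delta)(S(w)-Cp)$. Also $S(w)\ge\min_k\beta^k/K$. So \eqref{eq:exclusion} holds with $\kappa_0=\min_k\beta^k/(2KC)$.

\vst\noindent\textit{Step 2: coordinates.} Let $T_k=\{\theta\in\Theta:r(\theta)=\beta^k\theta^k\}$, a non-empty compact set. Relabel the tasks so that no $T_k$ is a proper subset of $T_1$.

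Describe types by $z=(\theta^k/\theta^1)_{k\ge2}\in\R^d$, where $d=K-1\ge2$, and measure workloads in units of $\theta^1$. In these coordinates the density is still bounded, say by $D$. The convex hull $Q$ of $\Theta$ has non-empty interior. The reservation value becomes the continuous concave function
\[
\rho(z)=\min_{x\in M}\Big(x^1+\sum_{k\ge2}z^kx^k\Big).
\]
Write $\beta=\beta^1$. Then $\beta=\min_\Theta\rho=\min_Q\rho$ and $T_1=\{z\in\Theta:\rho(z)=\beta\}$. A concave function that attains its minimum at an interior point is constant. Therefore
\begin{equation}\label{eq:interior}
T_1\ne\Theta\quad\Longrightarrow\quad\rho>\beta\text{ on the interior of }Q.
\end{equation}

\vst\noindent\textit{Step 3: $T_1$ is not a single point.} Suppose $T_1=\{z_*\}$. By \eqref{eq:interior} there is a ball in $Q$, with center $z_0$ and radius $\varepsilon_0$, on which $\rho\ge\beta+\kappa$ for some $\kappa>0$. Fix $\varepsilon\le\varepsilon_0$. By compactness, for small $\delta$ all types with $\rho<(1+\delta)\beta$ lie within $\varepsilon$ of $z_*$.

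Every line parallel to $z_0-z_*$ that passes within $\varepsilon$ of $z_*$ meets the ball. Apply \Cref{lem:layer} to $\rho-\beta$ on the intersection of each such line with $Q$, and integrate over the lines. This gives
\[
\Pr[\rho<(1+\delta)\beta]\le C_1\varepsilon^{d-1}\delta,
\]
where $C_1$ does not depend on $\varepsilon$ or $\delta$. By (H) the menu $\{\beta e_1\}$ is optimal for $w=e_1$. As $d\ge2$, a small $\varepsilon$ contradicts \eqref{eq:exclusion}.

\vst\noindent\textit{Step 4: a second task.} By Step 3, some coordinate $z^i$ is not constant on $T_1$. Let $s=\max_{T_1}z^i$ and $\bar z=\max_\Theta z^i$. On $\Theta$ we have $\rho(z)/z^i\ge\beta/\bar z$, with equality exactly on $T_1\cap\{z^i=\bar z\}$. If $s=\bar z$, this set is non-empty and so equals $T_i$. It is a proper subset of $T_1$, contrary to Step 2. Hence $s<\bar z$, the inequality is strict throughout $\Theta$, and
\begin{equation}\label{eq:ends}
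\min_\Theta z^i<s<\bar z,\qquad \beta^i\bar z>\beta,\qquad T_1\ne\Theta.
\end{equation}

\vst\noindent\textit{Step 5: a gap.} If a menu $X$ uses only tasks $1$ and $i$, its workload is $\varphi_X(z^i)$, where $\varphi_X(t)=\min_{x\in X}(x^1+tx^i)$ is concave and non-decreasing. Call such a menu \textit{admissible} if it is optimal in the inner program for $w_\eta=(1-\eta)e_1+\eta e_i$, for some $\eta\in[0,1]$. I claim that there is $\kappa_1>0$ such that no admissible menu has
\begin{equation}\label{eq:gap}
\beta<\varphi_X(\bar z)<\beta+\kappa_1 .
\end{equation}

By \eqref{eq:ends}, the slice $\{z^i=s\}$ contains an interior point of $Q$. By \eqref{eq:interior} there are then $\kappa>0$ and $\varepsilon_0\in(0,\bar z-s)$ such that each slice $Q\cap\{z^i=t\}$ with $|t-s|\le\varepsilon_0$ contains a point where $\rho\ge\beta+2\kappa$.

Let $X$ be admissible with $\varphi_X(\bar z)\le\beta+\kappa$. On each of these slices, $\psi=\rho-\varphi_X(t)$ is concave and has maximum at least $\kappa$. Since $X$ is feasible, the types in the slice with $\rho<(1+\delta)\varphi_X$ satisfy $0\le\psi<\delta(\beta+\kappa)$. Apply \Cref{lem:layer} with $m=d-1$ and integrate over $t$. For $\varepsilon\le\varepsilon_0$ this gives
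\[
\Pr\big[\rho<(1+\delta)\varphi_X,\ |z^i-s|\le\varepsilon\big]\le C_2\,\varepsilon\delta,
\]
where $C_2$ does not depend on $X$, $\varepsilon$ or $\delta$. Fix $\varepsilon\in(0,\varepsilon_0]$ with $C_2\varepsilon<\kappa_0$. By \eqref{eq:exclusion}, for every $\delta\in(0,1]$ some type with $|z^i-s|>\varepsilon$ has $\rho<(1+\delta)\varphi_X$. Letting $\delta\to0$, compactness yields a type $z\in\Theta$ with
\[
|z^i-s|\ge\varepsilon\qquad\text{and}\qquad\rho(z)=\varphi_X(z^i).
\]

Let $\kappa_1$ be the smaller of $\kappa$ and the minimum of $\rho-\beta$ over $\Theta\cap\{z^i\ge s+\varepsilon\}$. It is positive by the definition of $s$, and it does not depend on $X$. If $\varphi_X(\bar z)<\beta+\kappa_1$, the type just found cannot have $z^i\ge s+\varepsilon$. So $z^i\le s-\varepsilon$, and
\[
\beta\le\rho(z)=\varphi_X(z^i)\le\varphi_X(s)\le\beta .
\]
The last inequality is feasibility at a type in $T_1$ whose $i$th coordinate is $s$. Thus $\varphi_X=\beta$ on the non-degenerate interval $[z^i,s]$. A concave non-decreasing function that is constant on an interval remains constant to the right of it. So $\varphi_X(\bar z)=\beta$, which proves the claim.

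\vst\noindent\textit{Step 6: the gap must be crossed.} Let $V(\eta)$ be the set of values $\varphi_X(\bar z)$, as $X$ ranges over the menus that use only tasks $1$ and $i$ and are optimal for $w_\eta$. This set is non-empty by (H), and it is an interval because optimal menus can be averaged. The graph of $V$ is compact, by compactness of the set of feasible menus. By (H), $\beta\in V(0)$ and $\beta^i\bar z\in V(1)$.

Using \eqref{eq:ends}, choose $v$ with $\beta<v<\min\{\beta+\kappa_1,\beta^i\bar z\}$. By Step 5, no $V(\eta)$ contains $v$. So the set of $\eta$ for which $V(\eta)$ lies below $v$, and the set for which it lies above $v$, partition $[0,1]$ into two non-empty closed sets. This is impossible.
\end{proof}

\subsection{Proof of \texorpdfstring{\Cref{prop:cap}}{}}\label{proof:cap}

\begin{proof}
Write types as $(1,z^2,z^3)$, and let $U(z^2,z^3)=u_X(1,z^2,z^3)$. Since $u_X$ is monotone and homogeneous,
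\[
U(1,1)\min_k\theta^k\le u_X(\theta)\le U(1,1)\max_k\theta^k .
\]
So $X$ is feasible if and only if $U(1,1)\le1$, and $\beta^k=1$ for all $k$. Almost everywhere $x^2=\partial U/\partial z^2$, which gives
\begin{equation}\label{eq:faces}
n^2=\frac1{4\varepsilon^2}\int_{1-\varepsilon}^{1+\varepsilon}\big[U(1+\varepsilon,\zeta)-U(1-\varepsilon,\zeta)\big]\,d\zeta ,
\end{equation}
and similarly for $n^3$. For a feasible menu, the bounds on $u_X$ imply $n^2,n^3\le1$. Jensen's inequality gives $n^1\le\E[U]\le U(1,1)\le1$. As in \Cref{proof:two}, each section $\F\cap\{n^m=0\}$ is therefore downward closed. It remains to show that any task $m$ can be removed from a feasible menu without reducing the output of the other two.

For $m=3$, let $\zeta$ be uniform on $[1-\varepsilon,1+\varepsilon]$, and give type $z$ the job
\[
\E_\zeta\big[\big(x^1(z^2,\zeta)+\zeta x^3(z^2,\zeta),\ x^2(z^2,\zeta),\ 0\big)\big].
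\]
A type with second coordinate $y$ who takes this job has workload $\E_\zeta[(1,y,\zeta)\cdot x(z^2,\zeta)]\ge\E_\zeta[U(y,\zeta)]$, with equality if $y=z^2$. So the assignment is incentive compatible. It is feasible because $\E_\zeta[U(1,\zeta)]\le U(1,1)$. It leaves $n^2$ unchanged and does not reduce $n^1$. The case $m=2$ is symmetric.

For $m=1$, replace each job $x$ by $(0,x^2+x^1/2,x^3+x^1/2)$. The new workload is $\tilde U(z)=u_X\big((z^2+z^3)/2,z^2,z^3\big)$, so $\tilde U(1,1)=U(1,1)$. Monotonicity gives $\tilde U\ge U$ where $z^2=1+\varepsilon$, and $\tilde U\le U$ where $z^2=1-\varepsilon$. By \eqref{eq:faces}, $n^2$ does not fall. The same holds for $n^3$.
\end{proof}

\subsection{Proof of \texorpdfstring{\Cref{lem:induced}}{}}\label{proof:induced}

\begin{proof}
Let $\mu'=\ell'+te_i$, with $t>0$ large enough that $(\lambda'-\lambda)\cdot(\mu'-\ell)<0$. We can then choose positive constants $\alpha,\alpha'$ such that $\alpha+\lambda\cdot\mu$ is strictly below $\alpha'+\lambda'\cdot\mu$ at $\mu=\ell$, and strictly above it at $\mu=\mu'$. Let $\psi(v)=\sqrt{1+|v|^2}-1$ and
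\[
Y(\mu)=\min\{\alpha+\lambda\cdot\mu-\zeta\psi(\mu-\ell),\ \alpha'+\lambda'\cdot\mu-\zeta\psi(\mu-\mu')\}.
\]
For small $\zeta>0$, the function $Y$ is positive, strictly increasing and strictly concave, with $\nabla Y(\ell)=\lambda$ and $\nabla Y(\mu')=\lambda'$. Take $P(y)=1+1/y$, so that revenue is $Y+1$. Take $c=(1,\dots,1)$ and $\gamma(y)=\zeta(y+y^2)$. Start with $\pi_0\gg\lambda,\lambda'$, and then lower $\pi_0^i$ to $\lambda'^i-\zeta(1+2t)$, which is positive for small $\zeta$.

For any vector $p$, the profit from a choice $(\hat\ell,q)$ equals
\[
1+\big[Y(\hat\ell+q)-p\cdot(\hat\ell+q)\big]+\big[p\cdot\hat\ell-L(\hat\ell)\big]+\big[(p-\pi_0)\cdot q-\gamma(c\cdot q)\big].
\]
Before the change, take $p=\lambda$. All three brackets are maximized at $(\hat\ell,q)=(\ell,0)$. After the change, take $p=\lambda'$. All three are maximized at $(\ell',te_i)$. In each case the first bracket determines $\hat\ell+q$ uniquely and the third determines $q$ uniquely.
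\end{proof}

\subsection{Proof of \texorpdfstring{\Cref{thm:auto}}{}}\label{proof:auto}

\begin{proof}
Suppose that $\F_j$ is not downward closed. There are an interior point $n$ of $\F_j$ and a task $i$ with $n-n^ie_i\notin\F_j$. Otherwise $\F_j$, being the closure of its interior, would be closed under setting coordinates to zero, and hence downward closed by convexity.

Let $x=n-\varepsilon e_i$ be the last point of $\F_j$ on the segment from $n$ to $n-n^ie_i$. Then $\varepsilon>0$ and $x\gg0$. Let $w\ne0$ be an outward normal at $x$. Since $w\cdot n<w\cdot x$, we have $w^i<0$. Since $w\cdot x\ge0$, some $w^k$ is positive.

\vst\noindent\textit{Part i.} For $l\ne j$, let $x_l$ maximize $w$ on $\F_l$, and put $\bar x=x+\sum_{l\ne j}x_l$. Then $\bar x$ maximizes $w$ on $\sum_l\F_l$, and $\bar x+\varepsilon e_i$ is interior to this set. Let $\ell_\sigma$ minimize $L(\ell)+\frac\sigma2|\ell-\bar x-w|^2$. The first-order condition says that
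\[
\lambda_\sigma:=\sigma(\bar x+w-\ell_\sigma)\in\Lambda(\ell_\sigma).
\]
As $\sigma\to\infty$, $\ell_\sigma$ converges to the projection of $\bar x+w$ on $\sum_l\F_l$, which is $\bar x$. So $\lambda_\sigma/\sigma\to w$. In particular $\lambda_\sigma^k\to\infty$, and $S_l(\lambda_\sigma-\pi_l)\ge(\lambda^k_\sigma-\pi^k_l)\beta_l^k\to\infty$ for every $l$. By (F3), the sets $\Lambda(\ell_\sigma+\varepsilon e_i)$ are eventually non-empty and uniformly bounded. For large $\sigma$, the move from $\ell_\sigma+\varepsilon e_i$ to $\ell_\sigma$ has the stated properties.

\vst\noindent\textit{Part ii.} Let $\lambda'=\pi_j+\sigma w$ with $\sigma>0$. This supports $x$ for group $j$. For $l\ne j$, choose $n_l(\sigma)$ supported by $\lambda'$. Along a sequence $\sigma\to0$, each $n_l(\sigma)$ converges to a point $n_l^0$ supported by $\pi_j$. Put $\ell'=x+\sum_{l\ne j}n_l(\sigma)$ and
\[
\ell=\ell'+\varepsilon e_i=\Big[n+\sum_{l\ne j}\big(n_l(\sigma)-n_l^0\big)\Big]+\sum_{l\ne j}n_l^0 .
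\]
For small $\sigma$ in the sequence, $\lambda'\gg0$ and the bracket is interior to $\F_j$. The price vector $\pi_j$ supports the bracket and each $n_l^0$. It is also the only price vector that supports an interior point of $\F_j$. By (F1), $\Lambda(\ell)=\{\pi_j\}$ and $\lambda'\in\Lambda(\ell')$. The price of task $k$ rises by $\sigma w^k$. The surplus of group $j$ rises from zero to at least $\sigma w^k\beta_j^k$. Since $\lambda'^i<\pi_j^i$, \Cref{lem:induced} applies.

\vst\noindent\textit{The converse.} Write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum. I first check that each $S_j$ is submodular. Let $w^A\le v^A$ and $w^B\ge v^B$. Let $(a,b)$ maximize $w\vee v$ on $\F_j$, and let $(a',b')$ maximize $w\wedge v$. We need
\[
S_j(w)+S_j(v)\ge v^Aa+w^Bb+w^Aa'+v^Bb'.
\]
If $a'\ge a$, evaluate $w$ at $(a,b)$ and $v$ at $(a',b')$. If $b'\ge b$, do the reverse. Otherwise $(a',b)$ and $(a,b')$ lie in $\F_j$, which is downward closed, and we evaluate $w$ and $v$ at these points.

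Now apply the lattice argument of \citet{topkis1978}. Let $\Phi_\ell(\lambda)=\lambda\cdot\ell-\sum_jS_j(\lambda-\pi_j)$. For $\ell'\le\ell$, $\lambda\in\Lambda(\ell)$ and $\lambda'\in\Lambda(\ell')$, submodularity gives
\[
\Phi_\ell(\lambda\vee\lambda')+\Phi_{\ell'}(\lambda\wedge\lambda')\ge\Phi_\ell(\lambda)+\Phi_{\ell'}(\lambda').
\]
Hence $\lambda\vee\lambda'\in\Lambda(\ell)$. This vector is at least $\lambda'$, and each $S_j$ is non-decreasing. So no price and no surplus rises.
\end{proof}

\subsection{Proof of \texorpdfstring{\Cref{thm:optimal}}{}}\label{proof:optimal}

\begin{proof}
Let $h_l(a)=\max\{b:(a,b)\in\F_l\}$, and let $g_l\in(-\infty,+\infty]$ be its right derivative at zero. By \Cref{prop:two} and its proof, we may label the tasks so that some $g_l$ is positive. For $0<z<\min_l\pi_l^A$, define
\[
t_l=\pi_l^B+(\pi_l^A-z)/g_l\quad\text{if }g_l>0,\qquad t_l=\infty\quad\text{otherwise},
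\]
with $1/\infty=0$. If $t<t_l$ and $t\ne\pi_l^B$, then all prices near $(z,t)$ support a single allocation for group $l$. It is $0$ if $t<\pi_l^B$, and $(0,\beta_l^B)$ if $t>\pi_l^B$. Call this the group's \textit{pure} allocation.

Choose $z$ so that no $t_l$ with $0<g_l<\infty$ equals any of $\pi_1^B,\dots,\pi_J^B$. This excludes finitely many values. Let $j$ minimize $t_l$.

\vst\noindent\textit{The final allocation.} There are two cases.

If $g_j<\infty$, put $a'=0$, $g=g_j$ and $t'=t_j$. Give every group its pure allocation for $t$ just below $t'$.

If $g_j=\infty$, then $t_j=\pi_j^B$. By the choice of $z$ and distinct performance, $t_l>t_j$ for all $l\ne j$. Choose a small $a'\in(0,\beta_j^A)$ at which $h_j$ is differentiable, and put $g=h_j'(a')$ and $t'=\pi_j^B+(\pi_j^A-z)/g$. For small $a'$, the slope $g$ is large, so $t'$ is below every other $t_l$ and below every $\pi_l^B$ that exceeds $\pi_j^B$. Give group $j$ the allocation $(a',h_j(a'))$, and give the other groups their pure allocations at $t'$.

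In both cases, call the allocations $n_l'$ and their sum $\ell'$. They are supported by $\lambda'=(z,t')\gg0$, and group $j$ is employed. The set $\Lambda(\ell')$ has three properties.
\begin{enumerate}[(a)]
\item It contains a point $\hat\lambda$ with $\hat\lambda^A>z$. In the first case, it contains a neighborhood of $(z,t)$ for $t$ just below $t'$. In the second, it contains the points near $\lambda'$ on the ray from $\pi_j$ through $\lambda'$.
\item Each $\lambda\in\Lambda(\ell')$ supports $n_j'$. So it satisfies $\lambda^B\ge\pi_j^B$ and $(\lambda^A-\pi_j^A)+g(\lambda^B-\pi_j^B)\le0$. The latter holds with equality at $\lambda'$. Hence $\lambda^A>z$ implies $0<\lambda^B<t'$.
\item On $\Lambda(\ell')$, the surplus of each employed group $l$ is a fixed positive multiple of $\lambda^B-\pi_l^B$. This is clear for pure allocations. For group $j$ in the second case, $\Lambda(\ell')$ lies on the ray in (a), and the multiple is $h_j(a')-ga'\ge\beta_j^B$.
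\end{enumerate}

\noindent\textit{The initial allocation.} Let $\ell_\varepsilon=\ell'+\varepsilon e_A$. Since $g>0$ and $a'<\beta_j^A$, the point $n_j'+\varepsilon e_A$ is interior to $\F_j$ for small $\varepsilon>0$. So $\Lambda(\ell_\varepsilon)\neq\emptyset$ by (F3). Take any sequence $\varepsilon\to0$ and any $\lambda_\varepsilon\in\Lambda(\ell_\varepsilon)$.

By (F2), $\lambda_\varepsilon^A\ge\hat\lambda^A$, and $\lambda^A_\varepsilon$ is bounded above by the price of $A$ at $\ell_{\varepsilon_0}$ for a fixed larger $\varepsilon_0$. The sequence $\lambda_\varepsilon^B$ is also bounded. If it tended to $+\infty$ along a subsequence, every group's output of $B$ would approach its maximum, although $\ell'^B<\sum_l\max h_l$. If it tended to $-\infty$, these outputs would approach zero, although $\ell'^B>0$.

Passing to a subsequence, $\lambda_\varepsilon$ converges to some $\lambda_0\in\Lambda(\ell')$ with $\lambda_0^A>z$, and the optimal group allocations converge to a solution of \eqref{eq:outer} at $\ell'$. By (b) and (c), $\lambda_0\gg0$, $\lambda_0^B<t'$, and every employed group has strictly less surplus at $\lambda_0$ than at $\lambda'$. These strict inequalities hold at $\lambda_\varepsilon$ for small $\varepsilon$.

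A group $l$ with $n_l'=0$ has $\lambda'\ll\pi_l$. It has zero surplus at $\lambda'$, and by (F1) it receives $0$ in every solution at $\ell'$. So its allocation at $\ell_\varepsilon$ tends to zero, and can eventually be doubled within $\F_l$. Its surplus at $\lambda_\varepsilon$ must then be zero.

The sequences were arbitrary. So for small $\varepsilon$ the conclusions hold for every price vector in $\Lambda(\ell_\varepsilon)$, and \Cref{lem:induced} applies with $i=A$.
\end{proof}

\subsection{Proof of \texorpdfstring{\Cref{thm:output}}{}}\label{proof:output}

\begin{proof}
\textit{Part i.} Label the tasks so that $a^*>0$ and $h$ has zero left derivative at $a^*$. For $g\ge0$, let $\alpha(g)$ be the unique maximizer of $h(a)-ga$. The function $\alpha$ is continuous and non-increasing, with $\alpha(0)=a^*$ and $\alpha(g)<a^*$ for $g>0$. Label the groups so that $p:=\pi_1^A$ is the smallest of the $\pi_l^A$. At prices $(z,t)$ with $z\le p$ and $t>\max_l\pi_l^B$, group $l$ receives $(a,h(a))$, where $a=\alpha\big((\pi_l^A-z)/(t-\pi_l^B)\big)$.

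Start from $\lambda=(p,t)$. Write $g_l=(\pi_l^A-p)/(t-\pi_l^B)$, $a_l=\alpha(g_l)$, $n_l=(a_l,h(a_l))$ and $\ell=\sum_ln_l$. Then $a_1=a^*$, and $a_l<a^*$ for $l\ne1$. Choose $t$ so large that $g_la^*<h(0)$ for all $l$, and so that $h$ is differentiable at $a_2>0$. This is possible because $a_2$ varies continuously with $t$ and tends to $a^*$ from below, while $h$ has only countably many kinks.

Now consider $\lambda'=(p/2,t')$. At $t'=t$, the total output of $B$ is below $\ell^B$, because no group's output rises and that of group 1 falls. As $t'\to\infty$, the total tends to $Jh(a^*)>\ell^B$. Choose $t'>t$ at which it equals $\ell^B$, and let $\ell'$ be the total allocation there. Sum (F2) over the groups. The inequality is strict for group 1, whose unique allocation has changed. This gives $\ell'^A<\ell^A$, so the move automates task $A$. It is machine-induced by \Cref{lem:induced}.

Group 1 produces less $B$ and the total is unchanged, so some group $l\ne1$ produces more $B$. Since $h$ is strictly increasing on $[0,a^*]$, this group also produces more $A$. That requires $(\pi_l^A-p/2)/(t'-\pi_l^B)<g_l$, which rearranges to $t'-t>p/(2g_l)$. Consequently, for every group $m$,
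\[
S(\lambda'-\pi_m)-S(\lambda-\pi_m)\ge n_m\cdot(\lambda'-\lambda)>\frac p2\Big(\frac{h(0)}{g_l}-a^*\Big)>0 .
\]

Finally, let $\hat\lambda$ be any element of $\Lambda(\ell)$. It supports $n_2$, so it lies on the ray from $\pi_2$ in the direction $(-g_2,1)$. It supports $n_1$, so $\hat\lambda^A\ge p$. Thus $\hat\lambda=\lambda-\tau(-g_2,1)$ for some $\tau\ge0$. Since $h(a_m)-g_2a_m>0$ for all $m$, neither the price of $B$ nor any surplus is higher at $\hat\lambda$ than at $\lambda$. This proves part \textit{i}.

\vst\noindent\textit{Part ii.} Call $n\in\F$ \textit{undominated} if no $n'\in\F$ has $n'\gg n$. Since $\F$ is not rounded, there is $s\ge0$ with the following property. If $w^A\le0$ and $w^B>s|w^A|$, then $w$ is maximized at the point of $\F$ with the most $B$, and the same holds with the tasks interchanged. Let $\und\pi_l$ and $\bar\pi_l$ be the smaller and larger coordinates of $\pi_l$. Consider the open set of profiles satisfying
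\begin{equation}\label{eq:apart}
(1+s)\bar\pi_l<\und\pi_{l+1}\qquad\text{for }l=1,\dots,J-1 .
\end{equation}
For $\lambda\ge0$, write $\|\lambda\|=\max\{\lambda^A,\lambda^B\}$. If $\|\lambda\|<\und\pi_l$, then $\lambda$ supports only $0$ for group $l$. If $\|\lambda\|>(1+s)\bar\pi_l$, then $\lambda$ supports a unique allocation, and it is undominated. Indeed, either the weights $\lambda-\pi_l$ are non-negative and non-zero, or one of them lies in $[-\bar\pi_l,0)$ and the other exceeds $s\bar\pi_l$.

Suppose that an optimal increase in automation moves the group allocations from $(n_l)$ to $(n_l')$, with $n_j'\gg n_j$ for some $j$. I first show that both profiles are supported by non-negative prices.

If $(\ell,q)$ maximizes profit, then no $\hat\ell\ge\ell$ has $L(\hat\ell)<L(\ell)$. Otherwise the firm could scale $(\hat\ell,q)$ down until output equals $Y(\ell+q)$, and produce the same amount more cheaply. Separate the epigraph of $L$ from the set $\{(\hat\ell,y):\hat\ell\ge\ell,\ y<L(\ell)\}$. This shows that either $\Lambda(\ell)$ contains some $\lambda\ge0$, or $\ell$ maximizes a non-zero $w\ge0$ on $J\F$. In the latter case every $n_l$ is undominated, contrary to $n_j'\gg n_j$. The same alternative holds for $\ell'$. If $\ell'$ maximized such a $w$, then so would $\ell\ge\ell'$, which we have just excluded. So there are $\lambda\in\Lambda(\ell)$ and $\lambda'\in\Lambda(\ell')$ with $\lambda,\lambda'\ge0$.

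Since $n_j$ is dominated, $\|\lambda\|\le(1+s)\bar\pi_j$. By \eqref{eq:apart}, $n_l=0$ for all $l>j$. Since $n_j'\ne0$, we have $\|\lambda'\|\ge\und\pi_j$. By \eqref{eq:apart}, for $l<j$ the allocation $n_l'$ is undominated, and it is the only one that $\lambda'$ supports. As $\ell'\le\ell$, it follows that
\[
D:=\sum_{l<j}(n_l'-n_l)\ll0 .
\]
In particular $j>1$ and $\Delta:=\lambda'-\lambda\ne0$. By (F2), $\Delta\cdot D\ge0$ and $\Delta\cdot(n_j'-n_j)\ge0$. So the coordinates of $\Delta$ have strictly opposite signs, say $\Delta^A<0<\Delta^B$. Some group $l<j$ produces strictly less $B$ after the change. By (F2) it also produces strictly less $A$. Then $n_l'\ll n_l$, although $n_l'$ is undominated. This is a contradiction.
\end{proof}

\subsection{Proof of \texorpdfstring{\Cref{prop:example}}{}}\label{proof:example}

\begin{proof}
Use \eqref{eq:mix}, and let $m_k=\int y^k\,d\nu(y)$. We have $u(1)=m_0$, $u(5)=m_1$ and $u(\theta)\le\min\{\theta m_0,m_1\}$. So a menu is feasible if and only if $m_0\le1$ and $m_1\le2$. Its output is $a=(m_1-m_0)/4$ and $b=(5m_1-m_2)/4$. For $\nu\ne0$, the inequality $m_2\ge m_1^2/m_0$ gives
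\[
b\le m_0+3a-4a^2/m_0 ,
\]
with equality when $\nu$ is a point mass. The right side increases in $m_0$, and feasibility means $m_0\le\min\{1,2-4a\}$. Also $b\ge0$ forces $a\le m_0$, and so $a\le2/5$. Therefore $\F=\{(a,b):0\le a\le2/5,\ 0\le b\le h(a)\}$, where
\[
h(a)=\begin{cases}1+3a-4a^2,&0\le a\le1/4,\\[2pt] 2-a-\dfrac{2a^2}{1-2a},&1/4\le a\le2/5.\end{cases}
\]
Both pieces are strictly concave. Their slopes at $a^*=1/4$ are $1$ and $-4$, and $h(2/5)=0$. So the frontier is strictly convex. Since $h(1/4)=3/2>h(0)$, every group needs busywork. The set $\F$ is not rounded, and we may take $s=1$ in \Cref{proof:output}. The profile $\pi_j=(3^j,3^j)$ satisfies \eqref{eq:apart}, which completes the proof.
\end{proof}

\end{document}
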